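\documentclass[11pt,reqno]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{microtype}
\usepackage{enumitem}
    \setlist[enumerate]{label=(\roman*),leftmargin=*}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
    \newtheorem{thm}{Theorem}[section]
    \newtheorem{lem}[thm]{Lemma}
    \newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dw}{\mathbf{w}_2}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Leb}{\mathfrak{m}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Koop}{\mathcal{K}}
\newcommand{\Ball}{\mathcal{B}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
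\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Density deformations and first-order rigidity]
{Density deformations on Wasserstein spaces and first-order rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Finamore, Gomes and Rodrigues on pushforward dynamics, by deforming densities instead of displacing points.
We show that the pushforward by any \(C^1\) map between closed Riemannian manifolds is differentiable at every measure whose density is bounded away from zero, uniformly on compact sets of tangent directions.
Then, for two commuting expanding endomorphisms of \(\T^d\) with coprime determinants, we exhibit infinitely many independent continuous fields fixed by both derivatives, and embedded balls of measures, of any dimension, that are invariant under both maps to infinite order at the Haar measure.
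The densities are explicit Fourier series and the transport plans are superpositions of translations.
This second proof needs neither the differentiability theorem nor Host's rigidity theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

The invariant measures of a continuous map \(\phi\) are the points left fixed by the pushforward \(\phi_\ast\), which acts on probability measures.
When the phase space is a closed Riemannian manifold \(M\), this action can be studied by means of calculus.
The space \(\Prob(M)\) of probability measures, with the quadratic Wasserstein distance \(\dw\), has a weak Riemannian structure \cite{otto,ags,gigli}.
Its tangent directions at \(\mu\) form the closure \(L^2_0(\mu)\) of the smooth gradients in \(L^2(\mu;TM)\), and a direction \(v\) is followed along the curve \(t\mapsto(\exp tv)_\ast\mu\).

The derivative of \(\phi_\ast\) at an invariant measure was first computed by Kloeckner \cite{kloeckner}, for expanding maps of the circle.
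Lessel and Schick \cite{lessel} differentiated pushforwards on general manifolds, almost everywhere along absolutely continuous curves.
Finamore, Gomes and Rodrigues \cite[Theorem~3.19]{fgr} then obtained a pointwise statement in every dimension: if a \(C^2\) covering map \(\phi\) preserves a measure \(\mu\) with positive \(C^1\) density, then
\begin{equation}\label{eq:intro.derivative}
    \dw\big(\phi_\ast((\exp tv)_\ast\mu),\ (\exp t\,\D_\phi v)_\ast\mu\big)=o(t),\qquad v\in L^2_0(\mu),
\end{equation}
uniformly on bounded subsets of finite-dimensional subspaces.
Here \(\D_\phi\) is the transfer operator on vector fields, projected onto the tangent space.
Their proof expands the density of \((\exp tv)_\ast\mu\) through its Jacobian and follows it along the inverse branches of \(\phi\).
It returns to \(\dw\) through Peyre's inequality \cite{peyre} and the spectral gap, and it removes the solenoidal part of the resulting field with the help of Hodge theory.

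We work instead with the measures \((1+th)\mu\), for bounded \(h\), on which \(\phi_\ast\) is exactly affine.
The one thing to prove is that \((1+th)\mu\) and \((\exp tv)_\ast\mu\) are \(o(t)\) apart when \(v\) is tangent and \(h\mu=-\nabla\!\cdot(v\mu)\).
This is Lemma~\ref{lem:density}, which holds for every \(\mu\).
It rests on the fact that weak convergence in a Hilbert space becomes strong once the norms are controlled.
No Jacobian is computed and no solenoidal field appears.
As a result, Theorem~\ref{thm:derivative} gives \eqref{eq:intro.derivative} for all \(C^1\) maps and all densities bounded away from zero.

The motivation for \eqref{eq:intro.derivative} comes from Furstenberg's \(\times2,\times3\) problem \cite{furstenberg}, which is solved under positive entropy by Rudolph's theorem \cite{rudolph} and, on tori, by Host's \cite{host}.
Kloeckner \cite[\S1.4]{kloeckner} asked whether the two derivatives at the Lebesgue measure have a common non-zero fixed vector, and found that they do.
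The main theorem of Finamore, Gomes and Rodrigues \cite[Theorem~4.1]{fgr} extends this to commuting expanding endomorphisms \(\varphi_A,\varphi_B\) of \(\T^d\) with coprime determinants.
It also provides embedded balls of measures \(F(a)\) that both maps move by only \(o(\lvert a\rvert)\).
Its proof combines \eqref{eq:intro.derivative} with a unique factorisation of frequencies, an embedding theorem, a lemma on atoms and Host's theorem.

We prove it directly, in Theorem~\ref{thm:main}.
A common fixed direction corresponds to a divergent series \(\sum_{k\in O}\cos2\pi\langle k,x\rangle\) over a very sparse set \(O\) of frequencies.
We multiply this series by a small parameter and clip its coefficients so that they become summable, which produces a continuous density.
Clipping spoils invariance only at very high frequencies, and a mode of frequency \(k\) is corrected by moving mass through half a wavelength, \(1/(2\lvert k\rvert)\).
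The outcome is
\[
    \dw\big((\varphi_A)_\ast F(a),F(a)\big)\le C\exp\big(-c\lvert a\rvert^{-1/3}\big),
\]
and likewise for \(B\).
Atomlessness, injectivity and the absence of exactly invariant members other than \(F(0)\) can be read off from the formula for the density.

Several ingredients are borrowed.
The Hilbert space argument of Lemma~\ref{lem:density} is the one that Ambrosio, Gigli and Savar\'e use at almost every time of an absolutely continuous curve \cite[Proposition~8.4.6]{ags}; we apply it at a prescribed point.
The link between \(\dw(\mu,(1+th)\mu)\) and a negative Sobolev norm is classical \cite[\S7.6]{villani}, \cite{peyre}.
The fixed fields are, up to sign, among those found in \cite[\S7]{kloeckner} and \cite[Theorem~4.9]{fgr}, and coprimality enters through the same B\'ezout argument as in \cite[Lemma~4.8]{fgr}.
Clipping is a variant of the F\o lner device of cutting off an infinite orbit.
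No result of \cite{kloeckner} or \cite{fgr} is assumed.

\medskip
\paragraph*{\textbf{Organisation of the paper}.}
Section~\ref{sec:setting} introduces the notation and quotes the Benamou--Brenier inequality.
Section~\ref{sec:derivatives} proves the differentiability theorem.
Section~\ref{sec:torus} proves Theorem~\ref{thm:main}, independently of Section~\ref{sec:derivatives}, and afterwards compares our family with that of \cite{fgr}.
Section~\ref{sec:conclusion} discusses what remains open.

\section{Tangent fields and densities}
\label{sec:setting}

Let \(M\) and \(N\) be closed connected Riemannian manifolds.
For \(\alpha,\beta\in\Prob(M)\), the number \(\dw(\alpha,\beta)^2\) is the minimum of \(\E\dist(X,Y)^2\) over pairs of random points with laws \(\alpha\) and \(\beta\).
The distance \(\dw\) induces the weak\(^\ast\) topology.
We write \(\langle\cdot,\cdot\rangle_\mu\) and \(\lVert\cdot\rVert_\mu\) for the inner product and norm of \(L^2(\mu;TM)\), and \(P_\mu\) for the orthogonal projection onto the closure \(L^2_0(\mu)\) of \(\{\nabla\psi:\psi\in C^\infty(M)\}\).
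The measure \((\exp v)_\ast\mu\) is the image of \(\mu\) under \(x\mapsto\exp_xv(x)\).

\subsection{The transfer operator}

Let \(\phi\in C^1(M,N)\), \(\mu\in\Prob(M)\) and \(\nu\coloneqq\phi_\ast\mu\).
Applying \(\phi\) to both members of a coupling shows that \(\phi_\ast\) is \(\Lip(\phi)\)-Lipschitz for \(\dw\).
The Koopman operator \(\Koop u\coloneqq(D\phi)^\ast(u\circ\phi)\) maps \(L^2(\nu;TN)\) to \(L^2(\mu;TM)\) with norm at most \(\Lip(\phi)\).
As in \cite{fgr}, we consider the bounded operator
\[
    \D_\phi\coloneqq P_\nu\Koop^\ast:L^2_0(\mu)\longrightarrow L^2_0(\nu).
\]
The chain rule reads \(\Koop\nabla\psi=\nabla(\psi\circ\phi)\), so that
\begin{equation}\label{eq:adjoint}
    \langle\nabla\psi,\D_\phi v\rangle_\nu=\langle\nabla(\psi\circ\phi),v\rangle_\mu,\qquad\psi\in C^\infty(N).
\end{equation}

\subsection{The continuity equation}

We say that \(v\in L^2(\mu;TM)\) \emph{generates} \(h\in L^\infty(\mu)\) at \(\mu\) if \(h\mu=-\nabla\!\cdot(v\mu)\), that is, if
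\begin{equation}\label{eq:generates}
    \int_M\psi\,h\,d\mu=\langle\nabla\psi,v\rangle_\mu,\qquad\psi\in C^\infty(M).
\end{equation}
In that case \(h\) has mean zero, \(P_\mu v\) generates \(h\) as well, and \eqref{eq:generates} extends by density to \(\psi\in C^1(M)\).

We use one standard result of optimal transport, the Benamou--Brenier inequality \cite{bb}; see \cite[Theorem~8.3.1]{ags} and, for manifolds, \cite[Theorem~1.28]{gigli}.
It states that if a weak\(^\ast\) continuous curve \((\mu_s)_{s\in[0,1]}\) in \(\Prob(M)\) and a Borel family of fields \((v_s)\) satisfy \(\partial_s\mu_s+\nabla\!\cdot(v_s\mu_s)=0\) in the sense of distributions, then \(\dw(\mu_0,\mu_1)\le\int_0^1\lVert v_s\rVert_{\mu_s}\,ds\).
If \(v\) generates \(h\) and \(\lVert h\rVert_\infty<1\), we may take \(\mu_s=(1+sh)\mu\) and \(v_s=v/(1+sh)\), which gives
\begin{equation}\label{eq:bb}
    \dw\big(\mu,(1+h)\mu\big)\le\frac{\lVert v\rVert_\mu}{\sqrt{1-\lVert h\rVert_\infty}}.
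\end{equation}

\section{Differentiability of \texorpdfstring{\(\phi_\ast\)}{phi*}}
\label{sec:derivatives}

Given positive numbers \(t_j\to0\), we write \(\alpha_j\sim\beta_j\) when \(\dw(\alpha_j,\beta_j)=o(t_j)\).
This is an equivalence relation on sequences of measures, and \(\phi_\ast\) preserves it.

\subsection{Two ways of deforming a measure}

In this subsection \(\mu\in\Prob(M)\) is arbitrary.
The first lemma deals with curvature, and is immediate on a flat torus.

\begin{lem}\label{lem:exp}
Let \(v\in L^2(\mu;TM)\), and let \(V_j\) be random tangent vectors whose base points \(X_j\) have law \(\mu\).
If \(\E\lvert V_j-v(X_j)\rvert^2\to0\), then the laws \(\mu_j\) of \(\exp_{X_j}(t_jV_j)\) satisfy \(\mu_j\sim(\exp t_jv)_\ast\mu\).
In particular, \((\exp t_jv_j)_\ast\mu\sim(\exp t_jv)_\ast\mu\) whenever \(v_j\to v\) in \(L^2(\mu;TM)\).
\end{lem}

\begin{proof}
By compactness there is \(C\ge\operatorname{diam}M\) such that every \(\exp_x\) is \(C\)-Lipschitz on the ball of radius \(2\) in \(T_xM\).
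Then
\[
    \dist(\exp_x\xi,\exp_x\zeta)^2\le C^2\big(\lvert\xi-\zeta\rvert^2+\lvert\zeta\rvert^2\mathbf 1_{\{\lvert\zeta\rvert>1\}}\big),\qquad\xi,\zeta\in T_xM,
\]
since either both vectors lie in that ball or the bracket is at least \(1\).
Taking \(\xi=t_jV_j\) and \(\zeta=t_jv(X_j)\), we obtain
\[
    \frac{\dw\big(\mu_j,(\exp t_jv)_\ast\mu\big)^2}{C^2t_j^2}
    \le\E\lvert V_j-v(X_j)\rvert^2+\int_{\{\lvert v\rvert>1/t_j\}}\lvert v\rvert^2\,d\mu\longrightarrow0.\qedhere
\]
\end{proof}

\begin{lem}[Density deformations are exponential to first order]\label{lem:density}
Suppose that \(w_j\) generates \(h_j\) at \(\mu\), that \(t_j\lVert h_j\rVert_\infty\to0\), and that \(w_j\) converges in \(L^2(\mu;TM)\) to some \(v\in L^2_0(\mu)\).
Then
\[
    (1+t_jh_j)\mu\sim(\exp t_jv)_\ast\mu.
\]
\end{lem}

\begin{proof}
For large \(j\), the measure \((1+t_jh_j)\mu\) is a probability.
Let \((X_j,Y_j)\) be an optimal coupling of \(\mu\) with it.
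Choosing minimising geodesics measurably, write \(Y_j=\exp_{X_j}(t_jV_j)\) with \(t_j\lvert V_j\rvert=\dist(X_j,Y_j)\).
By \eqref{eq:bb},
\begin{equation}\label{eq:norms}
    \limsup_j\E\lvert V_j\rvert^2\le\lVert v\rVert_\mu^2.
\end{equation}
Let \(\psi\in C^\infty(M)\).
Along a geodesic, Taylor's formula expands \(\psi(\exp_x\xi)\) as \(\psi(x)+\langle\nabla\psi(x),\xi\rangle\), with error at most \(\frac12\lVert\Hess\psi\rVert_\infty\lvert\xi\rvert^2\).
Together with \eqref{eq:norms} and \eqref{eq:generates}, this gives
\[
    \E\langle\nabla\psi(X_j),V_j\rangle
    =\frac{\E\psi(Y_j)-\E\psi(X_j)}{t_j}+O(t_j)
    =\langle\nabla\psi,w_j\rangle_\mu+O(t_j).
\]
Thus the functionals \(u\mapsto\E\langle u(X_j),V_j\rangle\) converge to \(u\mapsto\langle u,v\rangle_\mu\) on smooth gradients.
They are uniformly bounded on \(L^2(\mu;TM)\) by \eqref{eq:norms}, so they converge on all of \(L^2_0(\mu)\), and in particular at \(u=v\).
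Using \eqref{eq:norms} once more,
\[
    \E\lvert V_j-v(X_j)\rvert^2=\E\lvert V_j\rvert^2-2\,\E\langle v(X_j),V_j\rangle+\lVert v\rVert_\mu^2\longrightarrow0,
\]
and Lemma~\ref{lem:exp} applies.
\end{proof}

\subsection{The derivative}

\begin{thm}[Derivative of the pushforward]\label{thm:derivative}
Let \(\phi\in C^1(M,N)\), let \(\mu=\rho\vol\in\Prob(M)\) with \(\inf\rho>0\), and put \(\nu\coloneqq\phi_\ast\mu\).
Then
\[
    \dw\big(\phi_\ast((\exp tv)_\ast\mu),\ (\exp t\,\D_\phi v)_\ast\nu\big)=o(t),\qquad t\searrow0,
\]
uniformly for \(v\) in any compact subset of \(L^2_0(\mu)\).
\end{thm}

A bounded subset of a finite-dimensional subspace is relatively compact, so the case \(N=M\), \(\nu=\mu\) contains \cite[Theorem~3.19]{fgr}, uniformity included.

\begin{proof}
By compactness, it is enough to consider \(t_j\to0\) and \(v_j\to v\) in \(L^2_0(\mu)\), and to show that \(\phi_\ast((\exp t_jv_j)_\ast\mu)\sim(\exp t_j\D_\phi v_j)_\ast\nu\).

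If \(\xi\) is a smooth vector field, then \(\xi/\rho\) generates the bounded function \(-(\Div\xi)/\rho\), by integration by parts.
The fields \(\xi/\rho\) are dense in \(L^2(\mu;TM)\), because a field \(u\) orthogonal to all of them lies in \(L^2(\vol;TM)\) and satisfies \(\int\langle u,\xi\rangle\,d\vol=0\) for every smooth \(\xi\).
Projecting by \(P_\mu\), we find \(w_j\to v\) in \(L^2_0(\mu)\) such that each \(w_j\) generates a bounded function \(h_j\).
By repeating each term of this sequence sufficiently many times, we arrange that \(t_j\lVert h_j\rVert_\infty\to0\).

Since \(\lvert\phi_\ast(h_j\mu)\rvert\le\lVert h_j\rVert_\infty\,\nu\), we have \(\phi_\ast(h_j\mu)=g_j\nu\) with \(\lVert g_j\rVert_\infty\le\lVert h_j\rVert_\infty\).
The field \(\D_\phi w_j\) generates \(g_j\) at \(\nu\), because \eqref{eq:generates} and \eqref{eq:adjoint} give
\[
    \int_N\psi\,g_j\,d\nu=\int_M(\psi\circ\phi)\,h_j\,d\mu=\langle\nabla(\psi\circ\phi),w_j\rangle_\mu=\langle\nabla\psi,\D_\phi w_j\rangle_\nu.
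\]
Moreover, \(\D_\phi w_j\) and \(\D_\phi v_j\) both converge to \(\D_\phi v\in L^2_0(\nu)\).
Lemmas~\ref{lem:exp} and~\ref{lem:density}, used first at \(\mu\) and then at \(\nu\), now yield
\[
    \phi_\ast\big((\exp t_jv_j)_\ast\mu\big)\sim\phi_\ast\big((1+t_jh_j)\mu\big)=(1+t_jg_j)\nu\sim(\exp t_j\D_\phi v_j)_\ast\nu.\qedhere
\]
\end{proof}

\section{Commuting endomorphisms of \texorpdfstring{\(\T^d\)}{Td}}
\label{sec:torus}

Let \(\Leb\) be the Haar measure of \(\T^d=\R^d/\Z^d\), and let \(\Ball^n_\eta\) be the open ball of radius \(\eta\) about the origin of \(\R^n\).
A matrix \(A\in\mathrm M_d(\Z)\) is \emph{expanding} if its eigenvalues all lie outside the closed unit disc.
The map \(\varphi_A(x)\coloneqq Ax\) then preserves \(\Leb\).
We write \(\D_A\) for the operator \(\D_{\varphi_A}\) on \(L^2_0(\Leb)\), and \(E_A\coloneqq\ker(\D_A-\Id)\).

\begin{thm}\label{thm:main}
Let \(A,B\in\mathrm M_d(\Z)\) be commuting expanding matrices with coprime determinants.
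Then \(E_A\cap E_B\) contains infinitely many linearly independent continuous vector fields.
Furthermore, for every \(n\) there are \(c,C>0\) and a topological embedding \(F:\Ball^n_1\to\Prob(\T^d)\), with \(F(0)=\Leb\), such that
\begin{enumerate}
    \item\label{item:embedding} every \(F(a)\) has a continuous density, hence no atom, and \(\dw(F(a),F(b))\ge c\lvert a-b\rvert\) for all \(a,b\);
    \item\label{item:nearly} for \(L\in\{A,B\}\) and \(a\neq0\),
    \[
        \dw\big((\varphi_L)_\ast F(a),F(a)\big)\le C\exp\big(-c\lvert a\rvert^{-1/3}\big);
    \]
    \item\label{item:not} for \(a\ne0\), the measure \(F(a)\) is invariant under neither \(\varphi_A\) nor \(\varphi_B\).
\end{enumerate}
\end{thm}

This contains \cite[Theorem~4.1]{fgr}.
That theorem asks for atomlessness at almost every \(a\), and for \(o(\lvert a\rvert)\) in \ref{item:nearly}.
Its last clause says that, if all positive powers of \(B\) have irreducible characteristic polynomial over \(\Q\), then any jointly invariant \(F(a)\) with \(a\neq0\) has a set of positive measure of \(\varphi_A\)-ergodic components with zero entropy.
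Item~\ref{item:not} is stronger, since it excludes such \(a\) altogether.

\subsection{Frequency classes and joint fixed directions}

Put \(S\coloneqq A^\top\), \(U\coloneqq B^\top\) and \(e_k(x)\coloneqq e^{2\pi i\langle k,x\rangle}\), so that \(e_k\circ\varphi_A=e_{Sk}\) and \(e_k\circ\varphi_B=e_{Uk}\).
The \emph{class} of \(k\in\Z^d\setminus\{0\}\) is the set
\[
    O\coloneqq\Z^d\cap\{\pm S^pU^qk:\ p,q\in\Z\}.
\]
The matrices \(\pm S^pU^q\) form a group, so the classes partition \(\Z^d\setminus\{0\}\), and for every \(l\in\Z^d\),
\begin{equation}\label{eq:class}
    l\in O\iff-l\in O\iff Sl\in O\iff Ul\in O.
\end{equation}

\begin{lem}[Classes are sparse]\label{lem:sparse}
Every class \(O\) satisfies
\[
    \sum_{k\in O}(1+\log\lvert k\rvert)^{-3}<\infty,\qquad\text{and hence}\qquad\sum_{k\in O}\lvert k\rvert^{-1}<\infty.
\]
There are infinitely many classes.
\end{lem}

\begin{proof}
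By the spectral radius formula there are \(K\ge1\) and \(\theta>1\) such that \(\lVert S^{-p}\rVert\) and \(\lVert U^{-p}\rVert\) are at most \(K\theta^{-p}\) for \(p\ge0\).
Fix \(k\in O\), and suppose that \(l=S^pU^qk\) is an integer vector, with \(p,q\in\Z\).
The vector \(S^pk=U^{-q}l\) becomes integral when multiplied by a power of \(\det A\), and also when multiplied by a power of \(\det B\).
These powers are coprime, so \(S^pk\in\Z^d\), and \(\lvert S^pk\rvert\ge1\).
As \(S^pk\to0\) when \(p\to-\infty\), this bounds \(p\) from below in terms of \(k\).
By symmetry the same holds for \(q\), say \(p,q\ge-r\).

With \(k_0\coloneqq(SU)^{-r}k\), every \(l\in O\) therefore has the form \(\pm S^pU^qk_0\) with \(p,q\ge0\).
Then \(\lvert l\rvert\ge\max\{1,K^{-2}\theta^{p+q}\lvert k_0\rvert\}\), so \(1+\log\lvert l\rvert\) is at least a fixed positive multiple of \(1+p+q\).
The first claim follows because \(\sum_{p,q\ge0}(1+p+q)^{-3}<\infty\).
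Finally, \(\sum\lvert k\rvert^{-1}\) diverges over \(\Z^d\setminus\{0\}\), so finitely many classes cannot cover that set.
\end{proof}

For \(k\neq0\), the field
\[
    u_k(x)\coloneqq-\frac{k}{2\pi\lvert k\rvert^2}\sin2\pi\langle k,x\rangle
\]
is a smooth gradient, is bounded by \(\lvert k\rvert^{-1}\), and satisfies \(-\Div u_k=\cos2\pi\langle k,x\rangle\).

\begin{prp}[Joint fixed vectors]\label{prp:fixed}
As \(O\) ranges over the classes, the fields \(v_O\coloneqq\sum_{k\in O}u_k\) are continuous, linearly independent elements of \(E_A\cap E_B\).
\end{prp}

\begin{proof}
The series converges uniformly by Lemma~\ref{lem:sparse}, so \(v_O\) is continuous and lies in \(L^2_0(\Leb)\).
Integrating by parts term by term and using \(O=-O\), we get
\begin{equation}\label{eq:pairing}
    \int_{\T^d}\nabla e_l\cdot v_O\,d\Leb=\sum_{k\in O}\int_{\T^d}e_l(x)\cos2\pi\langle k,x\rangle\,d\Leb(x)=\mathbf 1_O(l),\qquad l\in\Z^d.
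\end{equation}
The classes being disjoint, this proves linear independence.
By \eqref{eq:class}, the left-hand side does not change when \(e_l\) is replaced by \(e_l\circ\varphi_A=e_{Sl}\).
Hence, by \eqref{eq:adjoint}, the field \(\D_Av_O-v_O\in L^2_0(\Leb)\) is orthogonal to the gradients of trigonometric polynomials.
These are dense in \(L^2_0(\Leb)\), so \(\D_Av_O=v_O\).
The argument for \(B\) is the same.
\end{proof}

\subsection{Half-wavelength translations and nearly invariant families}

The only transport estimate needed for Theorem~\ref{thm:main} is the following.

\begin{lem}[High frequencies are cheap]\label{lem:shift}
Let \(f\) be a probability density on \(\T^d\) and let \(R>0\).
Let \((\delta_k)_{k\in\Z^d}\) be real numbers that vanish for \(\lvert k\rvert<R\) and satisfy \(\sum_k\lvert\delta_k\rvert\le\inf f\).
Then \(g\coloneqq f+\sum_k\delta_k\cos2\pi\langle k,x\rangle\) is a probability density, and \(\dw(f\Leb,g\Leb)\le1/(2R)\).
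\end{lem}

\begin{proof}
For \(\lvert k\rvert\ge R\) put \(f_k(x)\coloneqq\frac12\big(\lvert\delta_k\rvert-\delta_k\cos2\pi\langle k,x\rangle\big)\).
Then \(0\le f_k\le\lvert\delta_k\rvert\), so \(\sum_kf_k\le f\).
Translation by \(k/(2\lvert k\rvert^2)\) changes the sign of the cosine, and so turns \(f_k\) into \(f_k+\delta_k\cos2\pi\langle k,x\rangle\).
Translate each \(f_k\Leb\) in this way, and leave \((f-\sum_kf_k)\Leb\) where it is.
This plan carries \(f\Leb\) to \(g\Leb\), and moves no mass further than \(1/(2R)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Proposition~\ref{prp:fixed} and Lemma~\ref{lem:sparse}.
To construct \(F\), fix distinct classes \(O_1,\dots,O_n\), and put \(\epsilon_k\coloneqq\epsilon\,(1+\log\lvert k\rvert)^{-3}\).
By Lemma~\ref{lem:sparse} we may choose \(\epsilon>0\) so that the sum of the \(\epsilon_k\) over \(O_1\cup\dots\cup O_n\) is \(\frac14\).
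For \(a\in\R^n\) define the clipped coefficients
\[
    c_k(a)\coloneqq\max\{-\epsilon_k,\min\{a_i,\epsilon_k\}\}\qquad\text{for }k\in O_i,
\]
set \(c_k(a)\coloneqq0\) for all other \(k\), and let
\begin{equation}\label{eq:family}
    F(a)\coloneqq f_a\Leb,\qquad f_a(x)\coloneqq1+\sum_{k\neq0}c_k(a)\cos2\pi\langle k,x\rangle.
\end{equation}
Choose \(k_i\in O_i\) and put \(\eta\coloneqq\min_i\epsilon_{k_i}\).
We prove the three items on \(\Ball^n_\eta\); replacing \(F(a)\) by \(F(\eta a)\) then gives the theorem.

\medskip
\noindent Item~\ref{item:embedding}.\\
The series converges uniformly in \((a,x)\), and \(\sum_k\lvert c_k(a)\rvert\le\frac14\).
So \(f_a\) is a continuous probability density with values in \([\frac34,\frac54]\), the map \(F\) is continuous, and \(F(0)=\Leb\).
Since \(c_{-k}=c_k\), the Fourier coefficient of \(F(a)\) at \(k\neq0\) is \(c_k(a)\).
At \(k_i\) it equals \(a_i\) for \(a\in\Ball^n_\eta\).
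The function \(e_{k_i}\) is \(2\pi\lvert k_i\rvert\)-Lipschitz, whence
\[
    \lvert a_i-b_i\rvert\le2\pi\lvert k_i\rvert\,\dw(F(a),F(b)),\qquad a,b\in\Ball^n_\eta.
\]
This is the required lower bound, and it makes \(F\) an embedding.

\medskip
\noindent Item~\ref{item:nearly}.\\
By symmetry we may take \(L=A\).
As \(e_k\circ\varphi_A=e_{Sk}\), the Fourier coefficient of \((\varphi_A)_\ast F(a)\) at \(k\neq0\) is \(c_{Sk}(a)\).
That measure therefore has density
\[
    f_a+\sum_{k\neq0}\delta_k\cos2\pi\langle k,x\rangle,\qquad\delta_k\coloneqq c_{Sk}(a)-c_k(a),
\]
and \(\sum_k\lvert\delta_k\rvert\le\frac12\le\inf f_a\), because \(S\) is injective.
By \eqref{eq:class}, either \(k\) and \(Sk\) both lie outside \(O_1\cup\dots\cup O_n\), or they lie in the same \(O_i\).
So \(\delta_k\neq0\) only if one of the two coefficients has been clipped.
Since \(\lVert S\rVert\ge1\), this requires
\[
    \lvert a\rvert>\min\{\epsilon_k,\epsilon_{Sk}\}\ge\epsilon\,\big(1+\log(\lVert S\rVert\lvert k\rvert)\big)^{-3}.
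\]
Thus \(\delta_k=0\) for \(\lvert k\rvert<R\coloneqq(e\lVert S\rVert)^{-1}\exp\big((\epsilon/\lvert a\rvert)^{1/3}\big)\), and Lemma~\ref{lem:shift} gives the estimate.

\medskip
\noindent Item~\ref{item:not}.\\
If \(F(a)\) is \(\varphi_A\)-invariant, then \(c_{Sk}(a)=c_k(a)\) for every \(k\).
Hence \(a_i=c_{k_i}(a)=c_{S^pk_i}(a)\) for all \(p\ge0\).
The right-hand side tends to zero, because \(\lvert S^pk_i\rvert\to\infty\), so \(a=0\).
The same holds for \(B\).
\end{proof}

\subsection{Comparison with the exponential family}

The proofs of both theorems are now complete.
The families used in \cite{kloeckner,fgr} are not of the form \eqref{eq:family}, but of the form
\[
    G(a)\coloneqq(\Id+v^a)_\ast\Leb,\qquad v^a\coloneqq\sum_{i=1}^na_iv_{O_i}.
\]
We add a supplement showing that \(F\) is tangent to \(G\), so that nothing is lost by the change.

\begin{prp}\label{prp:comparison}
Let \(F\) be given by \eqref{eq:family}.
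Then \(\dw(F(a),G(a))=o(\lvert a\rvert)\), and both \(F\) and \(G\) are bi-Lipschitz near the origin.
The measure \(G(a)\) is atomless for almost every \(a\).
\end{prp}

\begin{proof}
The field \(w^a\coloneqq\sum_kc_k(a)u_k\) generates \(f_a-1\) at \(\Leb\).
Let \(a^j\to0\) be such that \(a^j/t_j\) converges to some \(b\), where \(t_j\coloneqq\lvert a^j\rvert>0\).
For \(k\in O_i\), the numbers \(c_k(a^j)/t_j\) are bounded by \(1\) and tend to \(b_i\).
So \(w^{a^j}/t_j\to v^b\) uniformly, by Lemma~\ref{lem:sparse}, while \(\lVert f_{a^j}-1\rVert_\infty\to0\).
Lemmas~\ref{lem:density} and~\ref{lem:exp} give \(F(a^j)\sim(\exp t_jv^b)_\ast\Leb\sim G(a^j)\), and the first claim follows by compactness of the unit sphere.

At \(F(a)\), the field \((w^b-w^a)/f_a\) has uniform norm \(O(\lvert a-b\rvert)\) and generates \((f_b-f_a)/f_a\), which is bounded by \(\frac23\).
So \(F\) is Lipschitz by \eqref{eq:bb}, and its lower bound is already known.
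The coupling \((\Id+v^a,\Id+v^b)_\ast\Leb\) shows that \(G\) is Lipschitz.
As in \cite[Proposition~3.25]{fgr}, we test \(G\) against \(n\) functions, setting
\[
    H_i(a)\coloneqq\int_{\T^d}\cos2\pi\langle k_i,x+v^a(x)\rangle\,d\Leb(x).
\]
The map \(H\) is smooth, and \(D_0H=\Id\) by \eqref{eq:pairing}.
Hence \(\lvert a-b\rvert\le2\lvert H(a)-H(b)\rvert\) near the origin.
The test functions being Lipschitz, the right-hand side is at most a constant times \(\dw(G(a),G(b))\).

Finally, for distinct \(x,y\in\T^d\), the set of \(a\) with \(x+v^a(x)=y+v^a(y)\) in \(\T^d\) is a countable union of affine subspaces that miss the origin, so it is null.
By Fubini's theorem, \(G(a)\otimes G(a)\) gives no mass to the diagonal for almost every \(a\).
\end{proof}

Since pushforwards are Lipschitz, it follows that \(\varphi_A\) and \(\varphi_B\) also move \(G(a)\) by \(o(\lvert a\rvert)\).
For \(G\), the entropy clause of \cite[Theorem~4.1]{fgr} comes, as it does there, from injectivity and Host's theorem \cite[Theorem~3]{host}.
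Under the irreducibility hypothesis on \(B\), that theorem states that \(\Leb\) is the only jointly invariant measure almost all of whose \(\varphi_A\)-ergodic components have positive entropy.
The bi-Lipschitz property of \(G\) settles, for these fields, a question raised in \cite[\S5]{fgr}.

\section{Conclusion}
\label{sec:conclusion}

Both theorems become short once the deformations are chosen so that \(\phi_\ast\) acts on them affinely.
We end with some comments on the reach of the method.

\medskip
\paragraph*{\textbf{Rigidity of higher order}.}
By items \ref{item:embedding} and \ref{item:nearly} of Theorem~\ref{thm:main}, there are no \(r,C>0\) for which
\[
    \dw(\mu,\Leb)^r\le C\big(\dw((\varphi_A)_\ast\mu,\mu)+\dw((\varphi_B)_\ast\mu,\mu)\big)
\]
holds near \(\Leb\), even among measures with continuous density between \(\frac34\) and \(\frac54\).
In this sense rigidity fails to every finite order.
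We have not tried to optimise the exponent \(\frac13\).

\medskip
\paragraph*{\textbf{Other base measures}.}
The proof of Theorem~\ref{thm:derivative} uses the hypothesis on \(\mu\) only to ensure that the fields generating bounded functions are dense in \(L^2_0(\mu)\).
The theorem thus holds at every measure with that property.
We do not know which invariant measures of an expanding map have it.

\medskip
\paragraph*{\textbf{Exponential families}.}
On the circle, Kloeckner \cite[\S1.3]{kloeckner} asks whether the members of the exponential family can be absolutely continuous, or exactly invariant, away from the origin.
Both properties are decided for \(F\) by its formula.
Proposition~\ref{prp:comparison} is a first-order statement, and it decides neither of them for \(G\).

\end{document}
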